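\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\per{per}
\newcommand\defn[1]{{\bf #1}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\RR{{\mathbb R}}
\newcommand\Sym{{\mathcal S}}
\newcommand\LL{{\mathcal L}}
\newcommand\DD{{\mathcal D}}
\newcommand\eps\varepsilon

\title[A Stirling formula for the commuting variety]{Random generic pipe dreams, and a Stirling formula for the degree of the commuting variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the variety of pairs of commuting $n\times n$ matrices has degree
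$2^{n^2}\big(e^3/(4\pi n)\big)^{n/2}e^{o(n)}$, and give the corresponding formula for its bidegree.
The proof reads the {\em generic pipe dreams} of Knutson and Zinn-Justin as a card shuffle, and
reduces that shuffle to two copies of an {\em interchange process}, whose return probability we compute.

We also find the Gaussian fluctuations of a random component of the lower-upper scheme, chosen with
probability proportional to its degree.
\end{abstract}

\maketitle

\section{Random generic pipe dreams}\label{sec:intro}

A \defn{generic pipe dream} (GPD) consists of $n$ pipes on an $n\times n$ board, whose rows and
columns are numbered as in a matrix. One pipe enters each row from the West and one leaves each column
to the North. Pipes move North or East, and an edge carries at most one of them. The tiles have weights
\[
\begin{cases}
A & \text{for one straight pipe, or a \defn{cross} (two straight pipes),}\\
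A+B & \text{for one turning pipe, or a \defn{bump} (two turning pipes),}\\
B & \text{for a blank tile.}
\end{cases}
\]
For $w\in\Sym_n$, let $G_w(A,B)$ be the sum, over the GPDs whose pipe from row $i$ leaves in column
$w(i)$ for all $i$, of the product of the tile weights.

The \defn{bidegree} of a bihomogeneous variety of pairs $(X,Y)$ of complex $n\times n$ matrices is its
equivariant class in $\mathbb Z[A,B]$, where $A,B$ are the weights of the circles scaling $X,Y$.
At $A=B=1$ it gives the degree. Let $D_n(A,B)$ be the bidegree of the \defn{commuting variety}
$C_n=\{XY=YX\}$. The following is all the algebraic geometry that we use.

\begin{Theorem}[\cite{Kn,GZJ,KZJ,KZJ2}]\label{thm:known}
The \defn{lower-upper scheme} $E=\{XY$ lower triangular, $YX$ upper triangular$\}$ is a reduced complete
intersection of $n^2-n$ bilinear equations. Its components are the closures $E_w$, $w\in\Sym_n$, of the
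loci where the $(XY)_{ii}$ are distinct and $(YX)_{w(i)w(i)}=(XY)_{ii}$. The bidegree of $E_w$ is
$(A+B)^{-n}G_w$, and that of $C_n$ is $(A+B)^{-n}G_1$.
\end{Theorem}

Here is our main result.

\begin{Theorem}\label{thm:main}
For fixed $A,B>0$ and $n\to\infty$,
\[
D_n(A,B)=(A+B)^{n^2}\left(\frac{e^3}{4\pi AB\,n}\right)^{n/2}e^{o(n)}.
\]
In particular,
\[
\deg C_n=2^{n^2}\left(\frac{e^3}{4\pi n}\right)^{n/2}e^{o(n)}.
\]
\end{Theorem}

\begin{Example}
The degrees begin $1,3,31,1145$. The value of $\deg C_{16}$ given in \cite{KZJ} is about
$8.2\cdot10^{66}$. Our main term is about $1.1\cdot 10^{69}$, and the B\'ezout bound
$\deg E=2^{240}$ is about $1.8\cdot10^{72}$.
\end{Example}

From now on we normalize $A+B=1$. By theorem \ref{thm:known} we then have $\sum_wG_w=1$, so
$\PP(w)=\PP_{A,B}(w):=G_w$ is a probability measure on $\Sym_n$. Theorem \ref{thm:main} says that
\begin{equation}\label{eq:goal}
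\log\PP(1)=L+o(n),\qquad L:=\frac n2\log\frac{e^3}{4\pi ABn}.
\end{equation}
Let $w_0$ be the longest permutation. The map $(X,Y)\mapsto(w_0Y^Tw_0,\,w_0X^Tw_0)$ takes $E_w$ to
$E_{w_0ww_0}$ and exchanges the two circles, so
\begin{equation}\label{eq:sym}
\PP_{A,B}(w)=\PP_{B,A}(w_0ww_0).
\end{equation}

\begin{Theorem}\label{thm:typical}
\begin{enumerate}
\item If $v\le w$ in Bruhat order, then $\deg E_v\ge\deg E_w$.
\item Fix $s\in(0,1)$ with $s\ne B$, and let $i=\lfloor sn\rfloor$. Under $\PP$, the law of
$(w(i)-i)/\sqrt n$ tends to the centered Gaussian of variance $2\min\big(As,\,B(1-s)\big)$.
\end{enumerate}
\end{Theorem}

The numbers $\deg C_n$ were observed in the Brauer loop model by de Gier and Nienhuis \cite{dGN}.
Exact formul\ae\ for them appear in \cite{DFZJ,GZJ,KZJ}; see also the recent degree formula of
Goyal \cite{Goyal}. We know of no earlier determination of the terms of order $n\log n$ and $n$
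in $\log\deg C_n$. The normality and Cohen--Macaulayness of the commuting scheme \cite{SY} are not needed here.

In outline, the first $Bn$ pipes of a random GPD stay in a triangle where every tile is a cross or a
bump (\S\ref{sec:frozen}). There they perform an interchange process with rates $1,2,3,\ldots$
(\S\ref{sec:quadrant}), whose return probability can be computed (\S\ref{sec:return}). The other $An$
pipes cross a disordered region, which we never analyze, because \eqref{eq:sym} turns them into the
first pipes of another random GPD. The inequalities that let us treat the two groups separately are in \S\ref{sec:shuffle}.

\section{Pipe dreams as shuffles}\label{sec:shuffle}

\subsection{Words}
Fix $0<p<1/2$, and let $Q$ be a word in the letters $1,\ldots,N-1$. Put card $j$ in position $j$ for each $j\le N$, and
read $Q$. At each letter $i$, exchange the cards in positions $i,i+1$ with probability $p$,
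independently. Let $w(j)$ be the final position of card $j$, and $\PP_Q$ the law of $w$.
We identify words that differ by commuting letters $i,i'$ with $|i-i'|\ge2$. A \defn{layer} is a
set of commuting letters, and the \defn{depth} of $Q$ is the least number of layers whose product is $Q$.

Call crosses and bumps \defn{contacts}. The \defn{shadow} of a GPD is obtained by replacing every
cross with a bump, and we call its pipes \defn{tracks}. Tracks do not cross, so track $i$ runs from row
$i$ to column $i$, and each contact is between two tracks $i,i+1$. Give that contact the letter $i$.
Give the tile in row $a$ and column $c$ the \defn{time} $c-a$. Time increases by $1$ at each step along
a track, and the tiles of track $i$ have times $|t|<i$. Reading the contacts in order of time
gives a word $Q$ of depth at most $2n$. Given the shadow, the contacts are independently crosses with probability $A/(1+A)$. Hence
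\begin{equation}\label{eq:mix}
\PP(w)=\EE\,\PP_Q(w),\qquad p=\frac A{1+A},
\end{equation}
where $\EE$ averages over the shadow.

Let $F_k$ be the event that $w$ fixes the first $k$ cards, and $F^k$ the event that it fixes the last $k$.
These are parabolic subgroups, so they are lower sets in Bruhat order. The next lemma collects standard
monotonicity properties; (2) is the censoring inequality of Peres and Winkler \cite{PW}, used for adjacent transpositions by Lacoin \cite{Lacoin}.

\begin{Lemma}\label{lem:mono}
\begin{enumerate}
\item $\PP_Q(w)$ is a weakly decreasing function of $w$.
\item Deleting letters from $Q$ does not decrease the probability of a lower set.
\item Any two lower sets are positively correlated under $\PP_Q$.
\item For any injection $\phi$ on $\{1,\ldots,k\}$, the probability that $w$ extends $\phi$ is at most $\PP_Q(F_k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
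Write $r_i$ for the simple transpositions. The maps $v\mapsto\min(v,r_iv)$ and $v\mapsto\max(v,r_iv)$
preserve Bruhat order. A letter $i$ replaces a function $f$ by $(1-2p)f+2p\bar f$, where
$\bar f(v)=(f(v)+f(r_iv))/2$. This self-adjoint operator therefore preserves decreasing functions, giving (1).

For (2), let $f$ be the law just before the letter to be deleted, and $g$ the conditional probability of the
lower set given the state just after it. Both are decreasing, so
\[
\sum_v(f-\bar f)(v)\,g(v)=\frac12\sum_{v<r_iv}\big(f(v)-f(r_iv)\big)\big(g(v)-g(r_iv)\big)\ge0.
\]

For (3), realize each step by applying $\min$, the identity or $\max$ with probabilities $p,1-2p,p$.
Then $w$ is an increasing function of independent totally ordered variables, and Harris's inequality \cite{Harris} applies.

In (4), the extensions of $\phi$ form a coset $vF_k$. Taking $v$ minimal, we have $vh\ge h$ for all $h\in F_k$. Now use (1).
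\end{proof}

\subsection{The staircase}
The \defn{staircase} $St_N$ is the word of the shadow of size $N$ that has a contact on every tile with $a+c\le N$.
Its letter $i$ occurs at the times $t\equiv i+1\pmod 2$ with $|t|<i$. Put
\[
q_k(A):=\PP_{St_N}(F_k),\qquad p=\frac{A}{1+A},\quad N\ge2k.
\]
This involves only the Northwest $k\times k$ square, so it does not depend on $N$. It is the pipe dream
formula of \cite[\S3]{KZJ} for the Segre--Schwartz--MacPherson class of $B_-B_+\subseteq Mat_{k\times k}$, with every weight of $Mat_{k\times k}$ set to $A$.

\begin{Proposition}\label{prop:lower}
For $0\le k\le n$ we have $\PP(1)\ge q_k(A)\,q_{n-k}(B)$.
\end{Proposition}

\begin{proof}
The word $Q$ of any shadow is a subword of $St_n$. Indeed, send a contact with letter $i$ and time $t$ to the
occurrence of $i$ at time $t$ or $t-1$. Two contacts with the same letter are at least $2$ apart in time, and
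adjacent letters of $St_n$ have times of opposite parity, so this preserves the order of noncommuting letters.

Thus $\PP_Q(F_k)\ge q_k(A)$ by lemma \ref{lem:mono}(2), and $\PP_Q(1)\ge q_k(A)\,\PP_Q(F^{n-k})$ by (3).
Average over the shadow. By \eqref{eq:sym} and the same subword argument,
$\PP_{A,B}(F^{n-k})=\PP_{B,A}(F_{n-k})\ge q_{n-k}(B)$.
\end{proof}

\subsection{Walls}
We need a partial converse to lemma \ref{lem:mono}(2). It rests on a Gaussian bound, proved by Davies's method \cite{Davies}.

\begin{Lemma}\label{lem:far}
Let $Q$ act on $N$ positions and have depth at most $D$. Let $J$ be a set of cards and $b\le D$ a positive integer.
The probability that every card of $J$ is at some moment at distance $b$ from its starting position is at most
$\big(2DNe^{-cb^2/D}\big)^{|J|}$, where $c=c(p)>0$.
\end{Lemma}

\begin{proof}
For each $j\in J$ fix a sign $\eps_j$ and a layer $t_j$. We bound the probability that each $j$ is in
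position $j+\eps_jb$ just after layer $t_j$. Let $x=(x_j)_{j\in J}$ record the positions of these cards, and
let $f$ be the law of $x$, restricted to the requirements imposed so far. For $0<\theta\le1$ we follow the $\ell^2$ norm of $e^\varphi f$, where
$\varphi=\theta\sum\eps_j(x_j-j)$, summed over the $j$ whose requirement is still to come. This norm starts at $1$.

On each orbit of its transpositions, a layer conjugated by $e^\varphi$ is a tensor product of at most $|J|$ matrices
$\left(\begin{smallmatrix}1-p&pe^d\\pe^{-d}&1-p\end{smallmatrix}\right)$ with $|d|\le2\theta$. Such a matrix has norm
\[
\sqrt{(1-p)^2+p^2\sinh^2d}+p\cosh d\le e^{C\theta^2}
\]
for a constant $C\ge1$. Imposing the requirement on a card, and dropping that card from $\varphi$, multiplies the norm by at most $e^{-\theta b}$.
At the end $\varphi=0$ and $\|f\|_1\le N^{|J|}\|f\|_2$. So the probability is at most
$(Ne^{C\theta^2D-\theta b})^{|J|}$. Take $\theta=b/(2CD)$, and sum over the $\eps_j$ and $t_j$.
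\end{proof}

To put a \defn{wall} at $i$ is to delete all occurrences of the letter $i$.

\begin{Lemma}\label{lem:walls}
Let $Q$ act on at most $n^2$ positions, and let $k\le n$. Obtain $Q'$ from $Q$ by putting up at most $n^{0.4}$ walls, one of them at $k$.
Suppose that the letters of $Q'$ smaller than $k$ form a word of depth at most $n^{1.01}$. Then, uniformly in these data,
\[
\PP_{Q'}(F_k)\le e^{o(n)}\,\PP_Q(F_k)+n^{-2n}\qquad(n\to\infty).
\]
\end{Lemma}

\begin{proof}
In the shuffle along $Q'$, call a card $j\le k$ {\em exposed} if it ever occupies a position next to a wall.
Let $b=\lceil n^{0.55}\rceil$. Only $O(n^{0.95})$ cards start within distance $b+1$ of a wall, and any other exposed card must travel a distance $b$.
By lemma \ref{lem:far}, applied to the first $k$ positions, the probability that more than $n^{0.95}$ cards do so is at most
\[
\big(n^{O(1)}e^{-cn^{0.09}}\big)^{n^{0.95}}\le n^{-2n}.
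\]

Use the same coins for $Q$ and $Q'$. An unexposed card then has the same trajectory in both shuffles. So
\[
\PP_{Q'}(F_k)\le n^{-2n}+\sum_J\PP_Q\big(w(j)=j\text{ for all }j\le k\text{ outside }J\big),
\]
summed over the sets $J\subseteq\{1,\ldots,k\}$ of size $O(n^{0.95})$. By lemma \ref{lem:mono}(4), each term is at most
$n^{2|J|}\PP_Q(F_k)$, and there are $e^{o(n)}$ terms.
\end{proof}

\section{The return probability of the interchange process}\label{sec:return}

In the \defn{interchange process} on $m$ positions, each pair of adjacent positions exchanges its cards at rate $1$.
Let $\LL=\sum_{i<m}(1-r_i)$, acting on the group algebra of $\Sym_m$ by left multiplication. The law at time $\tau$ is
$\mu=e^{-\tau\LL}$, and the probability of being at the identity is
\[
R(m,\tau):=\mu(1)=\frac1{m!}\tr e^{-\tau\LL}.
\]
This is the shuffle with $p=1/3$ along a random word, in which each letter occurs at the times of a Poisson process of rate $3$.
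So lemma \ref{lem:mono}(1,2) applies, and lowering rates can only increase the probability of a lower set.

\begin{Theorem}\label{thm:return}
As $\tau\to\infty$, uniformly in $m\ge\tau^{0.51}$,
\[
R(m,\tau)=\left(\frac{e+o(1)}{\sqrt{4\pi\tau}}\right)^m.
\]
\end{Theorem}

Independent random walks would give $(4\pi\tau)^{-m/2}$. The extra factor $e^m$ is $m^m/m!$, and comes from the cards having distinct positions.

\subsection{The lower bound}
For $\xi\in\RR^m$ let $\psi_\xi(w)=\exp\big(\sqrt{-1}\,\sum_j\xi_jw(j)\big)$. This is a unit vector for the uniform probability measure on $\Sym_m$, and
\[
\langle\psi_\xi,\LL\psi_\xi\rangle=\frac1m\sum_{a\ne b}\big(1-\cos(\xi_a-\xi_b)\big)\le|\xi|^2.
\]
By Jensen's inequality for the spectral measure, $\langle\psi_\xi,e^{-\tau\LL}\psi_\xi\rangle\ge e^{-\tau|\xi|^2}$.
Put $v=\sqrt\tau$ and $g(x)=e^{-x^2/2v}$, and average over independent centered Gaussians $\xi_j$ of variance $1/v$. We get
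\[
(1+2\tau/v)^{-m/2}\le\sum_w\mu(w)\prod_jg(w(j)-j)\le R(m,\tau)\,\per\big(g(i-j)\big)_{i,j\le m},
\]
where the second inequality uses $\mu(w)\le\mu(1)$.

Br\`egman's theorem \cite{Bregman} bounds the permanent of a $0$--$1$ matrix with row sums $d_i$ by $\prod(d_i!)^{1/d_i}$.
On the integers, $g$ is a convex combination $\sum_r\nu_r1_{[-r,r]}$. Since the permanent is linear in each row, and
$(d!)^{1/d}=d/e+O(\log(d+1))$ is increasing in $d$,
\[
\per\big(g(i-j)\big)^{1/m}\le\sum_r\nu_r\big((2r+1)!\big)^{1/(2r+1)}=\frac1e\sum_xg(x)+O(\log v)=(1+o(1))\frac{\sqrt{2\pi v}}e.
\]
Hence $R(m,\tau)^{1/m}\ge(e+o(1))/\sqrt{2\pi(v+2\tau)}$, which is the lower bound in theorem \ref{thm:return}.

\subsection{The upper bound}
Write $t_{xy}$ for the transposition of positions $x<y$. We use the case of a path of the
``moving particle lemma'' \cite{Chen}, which comes from \cite{CLR}: as quadratic forms,
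\begin{equation}\label{eq:move}
1-t_{xy}\le(y-x)\sum_{i=x}^{y-1}(1-r_i).
\end{equation}
This follows by induction on $a=y-x$ from $1-t_{x,y+1}\le\frac{a+1}a(1-t_{xy})+(a+1)(1-r_y)$.
That inequality is clear in the trivial and sign representations of $\Sym_3$, and it is Cauchy--Schwarz in the permutation representation.

Fix a small $\eps>0$ and a positive integer $\rho$; implied constants may depend on them. Put
\[
\ell=\lfloor\tau^{0.49}\rfloor,\qquad K=\lfloor\tau^{0.015}\rfloor.
\]
Putting up walls gives $R(m,\tau)\le R(K\ell,\tau)^{\lfloor m/K\ell\rfloor}$, and $K\ell\log\tau=o(m)$. So it suffices to
prove the upper bound for $m=K\ell$. Divide the positions into $K$ \defn{boxes} of $\ell$ consecutive positions.

\smallskip
{\em Step 1: separating two scales.}
A \defn{link} is a pair of boxes at distance at most $\rho$. Number the links $1,\ldots,M$, so $M=O(K)$. Let $U_\lambda$ be the average of the
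$\ell^2$ transpositions between the two boxes of link $\lambda$, and put $\DD=\sum_\lambda(1-U_\lambda)$.

Transpositions between boxes at distance $d$ have $y-x<(d+1)\ell$, and at most $d\ell^2$ of them have $x\le i<y$ for a given $i$.
So \eqref{eq:move} gives $\DD\le\kappa\ell\,\LL$, where $\kappa=\sum_{d\le\rho}d(d+1)$. Let $\LL_0$ consist of the terms of $\LL$ internal to boxes. Then
\[
\tau\LL\ge\eps\tau\LL_0+N\DD,\qquad N:=\frac{(1-\eps)\tau}{\kappa\ell}\asymp\tau^{0.51}.
\]
The $U_\lambda$ commute with the subgroup $H=(\Sym_\ell)^K$ preserving the boxes, so $\DD$ commutes with $\LL_0$.
By monotonicity of eigenvalues, $R(m,\tau)$ is at most the coefficient of $1$ in $e^{-\eps\tau\LL_0}e^{-N\DD}$.
The first factor is supported on $H$, with largest coefficient $R(\ell,\eps\tau)^K$. Therefore
\begin{equation}\label{eq:two}
R(m,\tau)\le R(\ell,\eps\tau)^K\,Z,\qquad Z:=\frac1{|\Omega|}\tr_\Omega e^{-N\DD}.
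\end{equation}
Here $\Omega=H\backslash\Sym_m$ records the box of each card, and $Z$ is the probability that $e^{-N\DD}$ returns every card to its box.

\smallskip
{\em Step 2: one box.}
On $\ell$ positions, \eqref{eq:move} gives $\sum_{x<y}(1-t_{xy})\le\ell^3\LL$. As in \cite{DS}, the left side acts on the irreducible
representation of shape $\pi$ by $\binom\ell2$ minus the sum of the contents of $\pi$. This is at least $\ell j/2$, where $j=\ell-\pi_1$.
The shapes with a given $j$ make up at most $\binom\ell j^2j!\le\ell^{2j}$ dimensions of the regular representation. So for large $\tau$,
\begin{equation}\label{eq:box}
\ell!\,R(\ell,\eps\tau)\le\sum_{j\ge0}\ell^{2j}e^{-\eps\tau j/(2\ell^2)}\le2.
\end{equation}

\smallskip
{\em Step 3: using the links in a fixed order.}
Let $V_\lambda=U_{\lambda-1}\cdots U_1$ and $S=V_{M+1}^*V_{M+1}$. Then
\[
1-S=\sum_\lambda V_\lambda^*(1-U_\lambda^2)V_\lambda\le2\sum_\lambda V_\lambda^*(1-U_\lambda)V_\lambda.
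\]
The form $\langle\psi,(1-U_\lambda)\psi\rangle$ is the average of $\frac12\|(1-t)\psi\|^2$ over the transpositions $t$ of the link.
The commutator of a transposition with any $U_{\lambda'}$ has norm at most $4/\ell$. Hence
$\|(1-t)V_\lambda\psi\|\le\|(1-t)\psi\|+4M/\ell$ for unit vectors $\psi$, and so
\[
S\ge1-2\DD-O(K^2/\ell).
\]
On $\RR^\Omega$, let $\delta_j$ be the eigenvalues of $\DD$ in increasing order, and $\sigma_j\ge0$ those of $S$ in decreasing order.
If $\delta_j\le\eps$, then $\sigma_j\ge\exp\big(-(2+6\eps)\delta_j-O(K^2/\ell)\big)$. Put $N'=\lfloor N/(2+6\eps)\rfloor$. Since $NK^2/\ell=o(m)$,
\begin{equation}\label{eq:scan}
Z\le e^{-\eps N}+e^{o(m)}Z',\qquad Z':=\frac1{|\Omega|}\tr_\Omega S^{N'}.
\end{equation}
Now $Z'$ is the return probability of a process with $T=2MN'$ steps. Step $l$ uses a prescribed link $\lambda_l$, and exchanges
a uniformly chosen card of one of its boxes with an independent uniformly chosen card of the other.

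\smallskip
{\em Step 4: comparison with independent cards.}
Let $P_\lambda$ be the $K\times K$ stochastic matrix that crosses the link $\lambda$ with probability $1/\ell$ from either end.
For each card $a$, with original box $i_a$, define functions on the boxes by
\[
h_a^T=1_{\{i_a\}}+1/K,\qquad h_a^{l-1}=P_{\lambda_l}h_a^l.
\]
Their values lie in $[1/K,\,1+1/K]$. For $x\in\Omega$ let $\Phi_l(x)=\prod_ah_a^l(x_a)$.

Suppose the state before step $l$ is $x$. For a card $a$ in one box of $\lambda_l$, with $x'_a$ the other box, put
$y_a=\big(h_a^l(x_a')/h_a^l(x_a)-1\big)/\ell$. Then $|y_a|\le K/\ell$ and $\Phi_{l-1}(x)=\Phi_l(x)\prod_a(1+y_a)$.
The expected value of $\Phi_l$ after the step is $\Phi_l(x)$ times the product, over the two boxes, of $1+\sum_{a\text{ in the box}}y_a$. For each box,
\[
0\le1+\sum_ay_a\le e^{\sum_ay_a}\le e^{K^2/\ell}\prod_a(1+y_a).
\]
So the expected value of $\Phi_l$ is at most $e^{2K^2/\ell}\Phi_{l-1}(x)$. We have $TK^2/\ell=O(\tau^{0.065})=o(m)$, and $\Phi_T\ge1$ at the original state.
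With $P=P_{\lambda_1}\cdots P_{\lambda_T}$, the arithmetic-geometric mean inequality now gives
\begin{equation}\label{eq:indep}
Z'\le e^{o(m)}\prod_{i=1}^K\big(P_{ii}+1/K\big)^\ell\le e^{o(m)}\left(\frac{1+\tr P}K\right)^m.
\end{equation}

\smallskip
{\em Step 5: one card.}
Let $\Lambda$ be the Laplacian of the graph of links. Then $P$ is the $N'$th power of a positive semidefinite matrix within $O(K^2/\ell^2)$ of
$1-2\Lambda/\ell$ in norm. As $N'K^2/\ell^2\to0$, we get $\tr P\le(1+o(1))\tr e^{-s\Lambda}$, where $s=2N'/\ell\asymp\tau^{0.02}$.

Closing the row of boxes into a cycle adds $O(1)$ links. By interlacing of eigenvalues, and since $s\to\infty$ and $K/\sqrt s\to\infty$,
\[
\tr e^{-s\Lambda}\le O(1)+\sum_{j\bmod K}\exp\Big(-2s\sum_{d\le\rho}\big(1-\cos\tfrac{2\pi jd}K\big)\Big)
=\frac{(1+o(1))\,K}{\sqrt{4\pi s\sum_{d\le\rho}d^2}}.
\]
Given $\eta>0$, choose $\eps$ small and $\rho$ large, so that $\sum_{d\le\rho}d^2$ is close to $\kappa$. Then
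$(1+\tr P)/K\le(1+\eta)\,\ell/\sqrt{4\pi\tau}$ for large $\tau$.

Combine this with \eqref{eq:two}--\eqref{eq:indep}. The term $e^{-\eps N}$ is negligible because $m\log\tau=o(N)$, and $\ell!\ge(\ell/e)^\ell$. We find
\[
R(m,\tau)\le e^{o(m)}\left(\frac{(1+\eta)\,e}{\sqrt{4\pi\tau}}\right)^m.
\]
This proves theorem \ref{thm:return}. \qed

\section{The quadrant}\label{sec:quadrant}

Fill the whole quadrant $a,c\ge1$ with contacts, each independently a cross with probability $u/(1+u)$.
The next lemma is an instance of Baxter's principle that a corner transfer matrix is an exponential
\cite[ch.~13]{Baxter}. Petrov and Saenz \cite{PS} use an infinitesimal exchange of row parameters in a similar way.

\begin{Lemma}\label{lem:ctm}
The exit columns of the pipes of the quadrant are distributed as the positions of the cards, at time $u$, in the process on
$\{1,2,\ldots\}$ that exchanges positions $i,i+1$ at rate $i$.
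\end{Lemma}

\begin{proof}
Give row $a$ its own parameter $u_a$, and fix distinct columns $c_1,\ldots,c_k$. For distinct rows $\mathbf a=(a_1,\ldots,a_k)$,
let $f_{\mathbf a}(\mathbf u)$ be the probability that the pipe from row $a_j$ exits in column $c_j$ for all $j$. It depends on finitely many tiles.

The operators $\check R_i(u)=(1+ur_i)/(1+u)$ satisfy the Yang--Baxter equation. Exchange $u_i$ and $u_{i+1}$, attach a tile of parameter
$u_i-u_{i+1}$ to the West ends of rows $i,i+1$, and slide it East past the columns $c_j$. This restores the parameters, and the new tile no longer affects the event. So
\[
f_{\mathbf a}(\mathbf u)=\frac{f_{\mathbf a}(r_i\mathbf u)+(u_i-u_{i+1})\,f_{r_i\mathbf a}(r_i\mathbf u)}{1+u_i-u_{i+1}}.
\]
Where all $u_a$ equal $u$, differentiating gives $(\partial_i-\partial_{i+1})f_{\mathbf a}=f_{r_i\mathbf a}-f_{\mathbf a}$, with $\partial_i=\partial/\partial u_i$. Therefore
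\[
\frac{df_{\mathbf a}}{du}=\sum_i\partial_if_{\mathbf a}=\sum_ii\,(\partial_i-\partial_{i+1})f_{\mathbf a}=\sum_ii\,(f_{r_i\mathbf a}-f_{\mathbf a}),
\]
all sums being finite. This is the backward equation for $k$ cards of the process, and the initial conditions at $u=0$ agree.
The rates grow linearly, so the process does not explode and the bounded solution is unique.
\end{proof}

\begin{Proposition}\label{prop:qk}
For fixed $0<A<1$ we have $\displaystyle\log q_k(A)=\frac k2\log\frac{e^3}{4\pi Ak}+o(k)$.
\end{Proposition}

\begin{proof}
Put $n=2k$ and $m=\lceil n^{0.6}\rceil$, and let $J=\lfloor k/m\rfloor$. Since $q_k$ decreases with $k$, it lies between
$q_{(J+1)m}$ and $q_{Jm}$. It is enough to estimate $q_{Im}$ for $I\in\{J,J+1\}$.

By lemma \ref{lem:ctm}, $q_{Im}$ is the probability of $F_{Im}$ at time $A$ in the process with rates $i$. We may cut this process off
at $n^2$ positions, with an error $e^{-cn^2}$. Indeed, the position of a card $j\le n$ is dominated by a Yule process started at $n$, which
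at time $1$ is a sum of $n$ independent geometric variables.

Regard the process as the shuffle with $p=1/3$ along a Poisson word $Q$, and let $Q'$ have walls at $m,2m,\ldots,Im$.
The rates between the walls at $jm$ and $(j+1)m$ lie between $jm$ and $(j+1)m$, so lemma \ref{lem:mono}(2) gives
\begin{equation}\label{eq:sandwich}
\prod_{j=1}^{I}R(m,Ajm)\le\EE\,\PP_{Q'}(F_{Im})\le\prod_{j=1}^{I-1}R(m,Ajm).
\end{equation}
By theorem \ref{thm:return}, both products have logarithm
\[
\sum_{j=1}^{J}m\log\frac e{\sqrt{4\pi Ajm}}+o(n)=\frac k2\log\frac{e^3}{4\pi Ak}+o(n).
\]

It remains to remove the walls. One inequality is lemma \ref{lem:mono}(2). For the other, let $D=\lfloor n^{1.01}\rfloor$.
If the letters smaller than $n$ have depth greater than $D$, they contain a chain of $D$ letters, in order of time, with consecutive
letters differing by at most $1$. The expected number of such chains is at most $n\,3^D(3n)^D/D!\le n^{-2n}$.
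Otherwise lemma \ref{lem:walls} applies. All the additive errors are negligible next to \eqref{eq:sandwich}.
\end{proof}

Taking $k=\lfloor Bn\rfloor$ in proposition \ref{prop:lower}, we obtain half of \eqref{eq:goal}:
\begin{equation}\label{eq:half}
\log\PP(1)\ge BL+AL+o(n)=L+o(n).
\end{equation}

\section{The frozen triangle}\label{sec:frozen}

\subsection{Blank edges}
Shadows are configurations of a free-fermionic six-vertex model, so they have an arctic ellipse \cite{JPS}.
We need a strong tail bound outside it. The next lemma is known from Tokuyama's formula \cite{Tokuyama} and from Johansson's
study of the Aztec diamond \cite{Johansson}; we include the short proof to fix the parameters. Write $\Delta$ for the Vandermonde product.

\begin{Lemma}\label{lem:kraw}
The columns $h_1<\cdots<h_r$ of the blank edges on the line below row $r$ have law proportional to
\[
\Delta(h)^2\prod_{i=1}^r\binom{n-1}{h_i-1}\left(\frac{1-A^2}{A^2}\right)^{h_i}.
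\]
\end{Lemma}

\begin{proof}
Let $\beta$ be the increasing list of the other columns. Contacts have total weight $\gamma=1+A$ and blank tiles have weight
$\gamma'=1-A$, so $\gamma\gamma'+A^2=1$. Below the line, the number of tiles with an occupied West edge is $\sum\beta_j$, and the number with an occupied South edge
is constant. It follows that, up to additive constants,
\[
\#\text{horizontal}-\#\text{vertical}=\textstyle\sum\beta_j=\#\text{contact}-\#\text{blank}.
\]
So the weight of this part of the shadow is a constant times
$(A/\gamma')^{\sum\beta_j}(\gamma\gamma')^{\#\text{contact}}(A^2)^{\#\text{vertical}}$.

The occupied columns $\alpha$ on the next line down satisfy $\beta_j\le\alpha_j\le\beta_{j+1}$. Equality on the left gives a contact, and equality on the right gives a vertical pipe.
For a polynomial $f$, the corresponding weighted sum of $f(\alpha_j)$ is $F(\beta_{j+1})-F(\beta_j)$, where
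$F(x+1)-F(x)=\gamma\gamma'f(x)+A^2f(x+1)$, and $\deg F=\deg f+1$. Applying this to the entries of the Vandermonde determinant, the
weighted sum of $\Delta(\alpha)$ is a constant times $\Delta(\beta)$. By induction the bottom part has total weight proportional to $(A/\gamma')^{\sum\beta_j}\Delta(\beta)$.

For the top part, exchange blank and occupied edges and rotate by $180^\circ$. This exchanges $\gamma$ and $\gamma'$, and gives
$(\gamma/A)^{\sum h_i}\Delta(h)$. Finally $\sum\beta_j+\sum h_i$ is constant, and $\Delta(\beta)$ is proportional to $\Delta(h)\prod\binom{n-1}{h_i-1}$.
\end{proof}

Let $b(r,c)$ be the number of blank edges in the first $c$ columns of the line below row $r$. Put
\[
k_0=\lfloor Bn-n^{0.95}\rfloor.
\]

\begin{Lemma}\label{lem:frozen}
There is $c_0>0$ such that, for large $n$ and every integer $M\ge1$, the probability that $b(r,c)\ge M$ for some $r+c\le k_0$ is at most $e^{-c_0Mn^{0.9}}$.
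\end{Lemma}

\begin{proof}
By lemma \ref{lem:kraw}, the points $h_i-1$ form an orthogonal polynomial ensemble for the binomial law with parameters $n-1$ and $1-A^2$.
It is determinantal, and its kernel is the orthogonal projection $\Pi$ onto polynomials of degree less than $r$. Let $\Pi'$ be the projection onto
functions supported in $\{0,\ldots,c-1\}$. Summing $M\times M$ principal minors and using Hadamard's inequality,
\[
\PP\big(b(r,c)\ge M\big)\le\big(n\|\Pi'\Pi\|^2\big)^M.
\]

Realize this space as the symmetric functions of $n-1$ independent Bernoulli variables. For one variable, let $\pi_1$ be the projection onto functions supported at $1$,
and $\pi_2$ the projection orthogonal to the constants. The kernels of $\pi_1$ and $\pi_2$ are lines meeting at an angle of cosine $A$. So the least eigenvalue of
$\pi_1+\pi_2$ is $1-A=B$, and $\|e^{-\theta\pi_1}e^{-\theta\pi_2}\|\le e^{-\theta B+C\theta^2}$ for $0\le\theta\le1$.
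The sum of the $n-1$ copies of $\pi_1$ measures the position, and that of the copies of $\pi_2$ measures the degree. Hence
\[
\|\Pi'\Pi\|\le\exp\big(\theta(r+c)-(n-1)(\theta B-C\theta^2)\big).
\]
Take $\theta$ to be a small multiple of $n^{-0.05}$, and sum over $(r,c)$.
\end{proof}

\subsection{The first $Bn$ pipes}
Put $M=\lceil n^{0.2}\rceil$ and $m=\lceil n^{0.6}\rceil$. Call a shadow \defn{good} if $b(r,c)<M$ whenever $r+c\le k_0$. By lemma \ref{lem:frozen},
\begin{equation}\label{eq:good}
\text{the shadow is good with probability at least }1-e^{-c_0n^{1.1}}.
\end{equation}
Let $J=\lfloor(k_0-M)/m\rfloor$ and $k=Jm$.

\begin{Proposition}\label{prop:top}
Let $Q$ be the word of a good shadow, and obtain $Q'$ by putting walls at $m,2m,\ldots,k$. Then $\PP_{Q'}(F_k)\le e^{BL+o(n)}$, uniformly in the shadow.
\end{Proposition}

\begin{proof}
Give the West and North edges of the tile $(a,c)$ the \defn{level} $a+c-1$, and its South and East edges the level $a+c$.
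The edges between times $t-1$ and $t$ form a zigzag of consecutive levels, which we call slice $t$.
On a slice that it meets, the level of track $i$ is $i$ plus the number of blank edges of smaller level.

Every tile has as many blank edges entering it as leaving it, and the West and North sides of the board have none.
So $b(r,c)$ counts the blank edges on any South/East lattice path from the Northwest corner to the point $(r,c)$.
In a good shadow, therefore, each slice has fewer than $M$ blank edges of level at most $k_0$.

For $0\le j<J$, let block $j$ consist of the tracks $jm+1,\ldots,(j+1)m$, and let its {\em window} be the levels in $(jm,\,(j+1)m+M]$.
Say that a time $t$ with $|t|<jm$ is {\em clear} for the block if slice $t$ has no blank edge in the window.
At a clear time the tracks of the block have consecutive levels. So $Q$ contains, at that time, all the even letters or all the odd letters internal to the block.
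At two consecutive clear times the parities alternate, since no blank edge has passed through the window. Hence the block has a subword consisting of at least
$2jm-1-2n_j$ alternating even and odd layers, where $n_j$ is the number of its times that are not clear.

Each blank edge lies in at most two windows, so $\sum_jn_j\le4nM$. All but $O(n^{0.3})$ blocks therefore have $n_j\le n^{0.9}$. Call the others exceptional.

Now let $St'$ be $St_{2n}$ with walls at the multiples of $m$ up to $k$. Its block $j'$ is a subword of $2(j'+1)m$ alternating layers.
Put $s=\lceil n^{0.9}/m\rceil+2$. If $j\ge s$ is not exceptional, then block $j-s$ of $St'$ is a subword of block $j$ of $Q'$, after shifting the letters.
By lemma \ref{lem:mono}(2), it has at least as large a probability of giving the identity. For exceptional $j$ we use only that this probability is at least
$1/m!$, by lemma \ref{lem:mono}(1). The blocks are independent, so with $k'=(J-s)m$,
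\[
\PP_{Q'}(F_k)\le(m!)^{O(n^{0.3})}\,\PP_{St'}(F_{k'})\le e^{o(n)}\big(q_{k'}(A)+n^{-2n}\big),
\]
the last step by lemma \ref{lem:walls}. Since $k'=Bn-O(n^{0.95})$, proposition \ref{prop:qk} gives $\log q_{k'}(A)=BL+o(n)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By \eqref{eq:half}, only the upper bound in \eqref{eq:goal} remains. Since $L\sim-\frac n2\log n$, additive errors $e^{o(n)}n^{-2n}$ and $e^{-c_0n^{1.1}}$ are negligible below.

First, lemma \ref{lem:mono}(2), proposition \ref{prop:top} and \eqref{eq:good} give $\PP_{A,B}(F_k)\le e^{BL+o(n)}$.
The same argument with $A$ and $B$ exchanged gives $\PP_{B,A}(F_{k^*})\le e^{AL+o(n)}$ for some $k^*\le An\le n-k$. By \eqref{eq:sym},
\begin{equation}\label{eq:bottom}
\PP_{A,B}(F^{n-k})=\PP_{B,A}(F_{n-k})\le e^{AL+o(n)}.
\end{equation}

Next take a good shadow, with $Q,Q'$ as in proposition \ref{prop:top}. The wall at $k$ makes its two sides independent, so
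\[
\PP_Q(1)\le\PP_{Q'}(1)=\PP_{Q'}(F_k)\,\PP_{Q'}(F^{n-k}).
\]
The first factor is at most $e^{BL+o(n)}$. The second depends only on the wall at $k$. Lemma \ref{lem:walls}, with the order of the positions reversed,
bounds it by $e^{o(n)}\PP_Q(F^{n-k})+n^{-2n}$. Averaging over the shadow and using \eqref{eq:good} and \eqref{eq:bottom}, we get
$\PP(1)\le e^{BL+AL+o(n)}=e^{L+o(n)}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:typical}]
Part (1) is lemma \ref{lem:mono}(1), averaged as in \eqref{eq:mix}, at $A=B$.

For (2), by \eqref{eq:sym} we may assume $s<B$, and then the claimed variance is $2As$. By lemma \ref{lem:frozen} with $M=1$, with probability tending to $1$
the shadow agrees with the staircase on all tiles with $a+c\le k_0$. By lemma \ref{lem:far}, with probability tending to $1$ pipe $i$ of the staircase stays within
$n^{0.6}$ tracks of track $i$, and so within that triangle. We may therefore replace the GPD by the quadrant.

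By lemma \ref{lem:ctm}, $w(i)$ is then the position $X_A$ of a walk started at $i$, which jumps from $j$ to $j+1$ at rate $j$ and to $j-1$ at rate $j-1$.
The process $X_u-u$ is a martingale with jumps $\pm1$. Its predictable quadratic variation at time $A$ is $\int_0^A(2X_u-1)\,du$, which is asymptotic to $2Asn$ in probability.
The martingale central limit theorem finishes the proof.
\end{proof}

\section{Further questions}

Theorem \ref{thm:main} determines $\deg C_n$ only up to a factor $e^{o(n)}$, and we have not found the next term.
The known values suggest a correction to the logarithm of size about $\sqrt n$, possibly with logarithmic factors.
Finding it would require a sharper form of theorem \ref{thm:return}, and control of the pipes near the $Bn$th, where the triangle touches the arctic ellipse.

We have also not determined the asymptotics of $\deg E_w$ for general $w$. When $w(i)-i$ has order $\sqrt n$, we expect a large deviation
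principle of speed $n$, for Brownian particles with the variances of theorem \ref{thm:typical} conditioned to keep a uniform density.

\begin{thebibliography}{DFZJ06}

\bibitem[Bax82]{Baxter} R.~J. Baxter, {\em Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem[Br\`e73]{Bregman} L.~M. Br\`egman, {\em Some properties of nonnegative matrices and their permanents}, Soviet Math. Dokl. {\bf14} (1973), 945--949.

\bibitem[Che17]{Chen} J.~P. Chen, {\em The moving particle lemma for the exclusion process on a weighted graph}, Electron. Commun. Probab. {\bf22} (2017).

\bibitem[CLR10]{CLR} P. Caputo, T.~M. Liggett and T. Richthammer, {\em Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. {\bf23} (2010), 831--851.

\bibitem[Dav87]{Davies} E.~B. Davies, {\em Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. {\bf109} (1987), 319--333.

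\bibitem[DFZJ06]{DFZJ} P. Di Francesco and P. Zinn-Justin, {\em Inhomogeneous model of crossing loops and multidegrees of some algebraic varieties}, Comm. Math. Phys. {\bf262} (2006), 459--487.

\bibitem[dGN05]{dGN} J. de Gier and B. Nienhuis, {\em Brauer loops and the commuting variety}, J. Stat. Mech. (2005), P01006.

\bibitem[DS81]{DS} P. Diaconis and M. Shahshahani, {\em Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete {\bf57} (1981), 159--179.

\bibitem[Goy26]{Goyal} P. Goyal, {\em The commuting scheme of $\mathfrak g_2$ and a degree formula for commuting schemes}, arXiv:2610.05018.

\bibitem[GZJ21]{GZJ} A. Garbali and P. Zinn-Justin, {\em Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.

\bibitem[Har60]{Harris} T.~E. Harris, {\em A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. {\bf56} (1960), 13--20.

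\bibitem[Joh02]{Johansson} K. Johansson, {\em Non-intersecting paths, random tilings and random matrices}, Probab. Theory Related Fields {\bf123} (2002), 225--280.

\bibitem[JPS98]{JPS} W. Jockusch, J. Propp and P. Shor, {\em Random domino tilings and the arctic circle theorem}, arXiv:math/9801068.

\bibitem[Knu05]{Kn} A. Knutson, {\em Some schemes related to the commuting variety}, J. Algebraic Geom. {\bf14} (2005), 283--294.

\bibitem[KZJ24]{KZJ} A. Knutson and P. Zinn-Justin, {\em Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, arXiv:2411.11208.

\bibitem[KZJ25]{KZJ2} A. Knutson and P. Zinn-Justin, {\em Hybrid pipe dreams for the lower-upper scheme}, arXiv:2509.01857.

\bibitem[Lac16]{Lacoin} H. Lacoin, {\em Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion}, Ann. Probab. {\bf44} (2016), 1426--1487.

\bibitem[PS22]{PS} L. Petrov and A. Saenz, {\em Mapping TASEP back in time}, Probab. Theory Related Fields {\bf182} (2022), 481--530.

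\bibitem[PW13]{PW} Y. Peres and P. Winkler, {\em Can extra updates delay mixing?}, Comm. Math. Phys. {\bf323} (2013), 1007--1016.

\bibitem[SY26]{SY} J. Sempliner and X. Yang, {\em On the normality of the commuting scheme}, arXiv:2609.27360.

\bibitem[Tok88]{Tokuyama} T. Tokuyama, {\em A generating function of strict Gelfand patterns and some formulas on characters of general linear groups}, J. Math. Soc. Japan {\bf40} (1988), 671--685.

\end{thebibliography}

\end{document}
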